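\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The sharp rate of energy growth for periodically driven quantum
systems with shrinking gaps in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
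\maketitle

\begin{abstract}\noindent
We study Hamiltonians $H+V(t)$, where $H$ has eigenvalues
$E_n\asymp n^\alpha$, $0<\alpha<1$, with gaps of order $n^{\alpha-1}$
and arbitrary multiplicities. The perturbation is periodic and strongly
continuous, and its blocks satisfy
$\|V(t)_{m,n}\|\le C(1+|m-n|)^{-p}\max\{m,n\}^{-2\delta}$. For all
$p>1$ and $\delta>0$ we determine the fastest possible growth of the
energy. No smallness of $V$ is required. In the case $p>2$,
$2\delta=1-\alpha$, treated for small $V$ by Duclos, Lev and
\v{S}\v{t}ov\'\i\v{c}ek, the result is
$\langle H\rangle_\Psi(t)=O(t^\sigma)$ with
$\sigma=\alpha/(1+p(1-\alpha))$. In this case every such $H$ admits a
perturbation, smooth in time, for which all nonzero states attain this
rate along a sequence of times. We also treat higher moments of the
energy, and Howland's model at arbitrary coupling.
\end{abstract}

\section{Introduction}

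How fast a periodic force can pump energy into a quantum system depends
strongly on the spacing of the unperturbed levels. If the gaps grow,
adiabatic methods give very slow growth for perturbations which are
smooth in time \cite{N,MR}. If the gaps are constant, a resonant force
can produce polynomial growth \cite{D2,Ma}. See \cite{BGMR} for a
general pseudodifferential theory of both cases. Systems with shrinking
gaps were considered from the spectral point of view by Howland
\cite{H}. Bounds on their energy were obtained by Joye \cite{J}, by
Barbaroux and Joye \cite{BJ}, and by Duclos, Lev and
\v{S}\v{t}ov\'\i\v{c}ek \cite{DLS}. The aim of this paper is to find
the optimal form of the main theorem of \cite{DLS}.

Let $H=\sum_{n\ge1}E_nP_n$ be a self-adjoint operator on a separable
Hilbert space $\Hs$. Its eigenvalues are $0<E_1<E_2<\dots$, and the
eigenprojections $P_n\ne0$ may have any rank. We write $m\vee n$ and
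$m\wedge n$ for the maximum and the minimum. Throughout the paper we
assume the gap condition
\begin{equation}\label{gap}
c_H\frac{|m-n|}{(m\vee n)^{2\gamma}}\le|E_m-E_n|
\le C_H\frac{|m-n|}{(m\vee n)^{2\gamma}},
\end{equation}
where $c_H,C_H>0$ and $0<\gamma<1/2$, and we set $\alpha=1-2\gamma$. A
symmetric $T$-periodic perturbation $V(t)$ is measured by
\begin{equation}\label{norm}
\|V\|_{p,\delta}=\sup_t\,\sup_{m,n}\,
\langle m-n\rangle^p(m\vee n)^{2\delta}\,\|P_mV(t)P_n\|,
\qquad\langle j\rangle=1\vee|j|.
\end{equation}
Let $U(t,0)$ be the propagator of $H+V(t)$ and put
$\langle H\rangle_\Psi(t)=\|H^{1/2}U(t,0)\Psi\|^2$.

Theorem~5 of \cite{DLS} assumes that $p>2$, that
$\lceil p-1\rceil(1-\alpha)>1/2$, that $V$ is strongly $C^1$, and that
$\|V\|_{p,\gamma}$ lies below a threshold depending on $p$. It yields
$\langle H\rangle_\Psi(t)=O(t^{\sigma_0})$ for $\Psi\in\Dom H^{1/2}$,
where
\[
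\sigma_0=\frac{\alpha}{\lceil p-1\rceil(1-\alpha)-\frac12}\,.
\]
We show that, if $p>2$, strong continuity of $V$ and finiteness of
$\|V\|_{p,\gamma}$ already imply
\begin{equation}\label{intro}
\langle H\rangle_\Psi(t)=O(t^\sigma),\qquad
\sigma=\frac{\alpha}{1+p(1-\alpha)}\,.
\end{equation}
One always has $\sigma<\sigma_0$. For instance, with $\alpha=2/3$ and
$p=5$ the exponent drops from $4/5$ to $1/4$. Moreover, $O(t^\sigma)$
cannot be replaced by $o(t^\sigma)$, not even under the hypotheses of
\cite{DLS}.

In fact we find the sharp rate for all $p>1$ and $\delta>0$
(Theorems~\ref{upper} and~\ref{lower}). It contains a logarithm exactly
when $p=2$. The optimal exponent is also determined in the boundary
cases $p=1$ and $\delta=0$ (Corollary~\ref{exponent}). The upper bound
extends to higher moments of $H$, a question left open in
\cite[Remark~6(iv)]{DLS}.

Let us compare this with other work. The estimates of \cite{J,BJ} do
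not use periodicity. As explained in \cite{DLS}, for the present classes
they give, respectively, the exponent $\alpha/(2\gamma-\frac12)$ when
$\delta=\gamma$ and $\alpha<1/3$, and an exponent tending to $\alpha$ as
$p\to\infty$ when $\delta=0$. Montalto \cite{Mo} proved growth slower
than every power for smooth pseudodifferential Hamiltonians of sublinear
order on the circle, with Diophantine quasi-periodic forcing. His result
includes Howland's model with a smooth potential. It relies on a
symbolic calculus, which is not available for operators subject only to
\eqref{norm}. We know of no earlier improvement of \cite{DLS} for these
classes, and of no matching lower bound.

Instead of a normal form we construct an almost conserved norm. It is
built from weights which are constant on clusters of levels, a device
familiar from \cite{B,D1}. Here the clusters depend on the quasi-energy.
The examples use resonant ladders of levels, as do the constructions for
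constant gaps in \cite{D2,Ma}. They are assembled by an induction over
rapidly growing times, in the spirit of \cite{dRJLS,dOS}.

\section{Sharp bounds on the energy growth}

\subsection{The classes of perturbations}

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$ depending only
on the fixed data, and $f\asymp g$ if $f\lesssim g\lesssim f$. We also
write $u_n=P_nu$ and $A_{mn}=P_mAP_n$. Condition \eqref{gap} implies
$E_n\asymp n^\alpha$, and hence
\begin{equation}\label{close}
|E_m-E_n|\le1\quad\Longrightarrow\quad
m\asymp n\ \text{ and }\ |m-n|\lesssim n^{2\gamma}.
\end{equation}

\begin{definition}
Let $p\ge1$, $\delta\ge0$ and $p+2\delta>1$. Following \cite{DLS}, we
denote by $\YY(p,\delta)$ the space of bounded operators $A$ for which
the norm $\|A\|_{p,\delta}$ in \eqref{norm} is finite. A \emph{drive of
class $(p,\delta)$} is a symmetric, $T$-periodic, strongly continuous
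family $V(t)$ of bounded operators with $\|V\|_{p,\delta}<\infty$.
\end{definition}

The propagator of a drive is $U(t,0)=e^{-\im tH}\Omega(t)$, where
$\Omega$ is the Dyson series solving
$\im\dot\Omega=e^{\im tH}V(t)e^{-\im tH}\Omega$, $\Omega(0)=1$. It
satisfies $U(t+T,0)=U(t,0)U(T,0)$.

For $p>1$ we have the product estimates
\begin{equation}\label{product}
\|AB\|_{p,\delta}\lesssim\|A\|_{p,\delta}\|B\|_{p,\delta},\qquad
\|AB\|_{p,\gamma}+\|BA\|_{p,\gamma}
\lesssim\|A\|_{p+1,0}\|B\|_{p,\gamma}
\end{equation}
(cf.\ \cite[Lemma~3]{DLS}). They follow from
$\sum_l\langle m-l\rangle^{-p}\langle l-n\rangle^{-p}
\lesssim\langle m-n\rangle^{-p}$, combined with
$m\vee n\le(m\vee l)(l\vee n)$ and
$m\vee n\le2\langle m-l\rangle(l\vee n)$, respectively.

\subsection{The main theorems}

For $t\ge2$ set
\begin{gather*}
b=b(p,\delta)=2\delta+2\min\{\delta,\gamma\}
+\min\{p-1,\;1+2\gamma(p-2)\},\\
L(t)=\begin{cases}t^{1/b},&p\ne2,\\(t\log t)^{1/b},&p=2.\end{cases}
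\end{gather*}
In particular, $b(p,\gamma)$ equals $1+p(1-\alpha)$ for $p\ge2$ and
$p+1-2\alpha$ for $p\le2$.

\begin{theorem}\label{upper}
Let $p>1$, $\delta>0$, and let $V$ be a drive of class $(p,\delta)$. If
$0<\beta<(2p+4\delta-1)/\alpha$, then $U(t,0)$ leaves
$\Dom H^{\beta/2}$ invariant, and there is $C$ such that
\begin{equation}\label{main}
\|H^{\beta/2}U(t,0)\Psi\|^2\le
C\big(\|H^{\beta/2}\Psi\|^2+L(t)^{\alpha\beta}\|\Psi\|^2\big)
\end{equation}
for all $t\ge2$ and $\Psi\in\Dom H^{\beta/2}$. The value $\beta=1$ is
always allowed, so that $\langle H\rangle_\Psi(t)=O(L(t)^\alpha)$ for
every $\Psi\in\Dom H^{1/2}$.
\end{theorem}

We call $H$ \emph{resonant} if, for every dyadic rational $\theta$, the
number $2\pi(\theta+k)/T$ is an eigenvalue of $H$ for all large integers
$k$. Resonant operators obeying \eqref{gap} exist for all $\alpha$ and
$T$. Indeed, for $T=2\pi$ take as eigenvalues the numbers
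\[
k+i\,2^{-j_k},\qquad k\ge1,\quad0\le i<2^{j_k},\quad
j_k=\lfloor(2\gamma/\alpha)\log_2k\rfloor .
\]
There are $\asymp k^{1/\alpha}$ of them below $k+1$. Thus
$E_{n+1}-E_n\asymp n^{-2\gamma}$, and \eqref{gap} follows by summation.
Other periods are obtained by scaling.

\begin{theorem}\label{lower}
Let $p>1$, $\delta>0$ and $T>0$. Suppose that $\delta\le\gamma$ or that
$H$ is resonant. Then there exist a norm-continuous drive $V$ of class
$(p,\delta)$, times $t_j\to\infty$ and $c>0$ such that
\begin{equation}\label{escape}
\liminf_{j\to\infty}
\big\|\one\big(H\ge cL(t_j)^\alpha\big)\,U(t_j,0)\Psi\big\|
\ge\tfrac18\|\Psi\|\qquad\text{for all }\Psi\in\Hs.
\end{equation}
If $p>2$, then $V$ can be chosen $C^\infty$ in the operator norm. If
$\delta<\gamma$ or $H$ is resonant, then $\|V\|_{p,\delta}$ can in
addition be chosen arbitrarily small.
\end{theorem}

For this drive,
$\limsup_{t\to\infty}L(t)^{-\alpha\beta}\|H^{\beta/2}U(t,0)\Psi\|^2>0$
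for every $\beta>0$ and every $\Psi\ne0$. Hence the rate in \eqref{main}
is attained.

\begin{corollary}\label{exponent}
Fix $\alpha$ and $T$. Let $\sigma_*(p,\delta)$ be the infimum of all
$\sigma$ such that $\langle H\rangle_\Psi(t)=O(t^\sigma)$ for every $H$
obeying \eqref{gap}, every drive of class $(p,\delta)$ and every
$\Psi\in\Dom H^{1/2}$. Then
\[
\sigma_*(p,\delta)=\frac{\alpha}{b(p,\delta)}\quad(p\ge1,\ \delta>0),
\qquad
\sigma_*(p,0)=\frac{\alpha}{\min\{1,p-1\}}\quad(p>1).
\]
\end{corollary}

\begin{remark}
(i) Fix $\delta>0$. A drive which is of class $(p,\delta)$ for every $p$
gives $\langle H\rangle_\Psi(t)=O(t^\varepsilon)$ for every
$\varepsilon>0$, whatever its size. This fails for $\delta=0$; see the
example at the end of Section~\ref{sec:end}.

(ii) The range of $\beta$ in Theorem~\ref{upper} cannot be enlarged.
Choose unit vectors $e_n\in\Ran P_n$, and let $f$ be the unit vector
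proportional to $\sum_{n\ge2}n^{-p-2\delta}e_n$. On $[0,T]$ put
\[
V(t)=\varphi(t)\,e^{-\im tH}
\big(|f\rangle\langle e_1|+|e_1\rangle\langle f|\big)e^{\im tH},
\]
where $\varphi\in C_c^\infty(0,T)$ is real with integral $\pi/2$. Then
$U(T,0)e_1=-\im e^{-\im TH}f$. This vector is not in $\Dom H^{\beta/2}$
if $\alpha\beta\ge2p+4\delta-1$.

(iii) The lower bound holds along a sequence of times. We do not claim
it for all large times. For non-resonant $H$ we make no claim about
sharpness when $\delta>\gamma$, or when $\delta=\gamma$ and $V$ is
required to be small.
\end{remark}

\subsection{Application to Howland's model}

Commuting drives with zero mean need no decay along the diagonal. This
observation comes from \cite{H} and \cite[Remark~6(ii)]{DLS}.

\begin{proposition}\label{commuting}
Let $k>2$, and let $V$ be a drive of class $(k,0)$ with $[V(t),V(t')]=0$
for all $t,t'$ and $\int_0^TV(t)\,\dd t=0$. Then the conclusion of
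Theorem~\ref{upper} holds with $p=k-1$ and $\delta=\gamma$.
\end{proposition}

Howland's model is $|\partial_x|^\alpha+v(x,t)$ on $L^2(S^1)$. The
operator $H=1+|\partial_x|^\alpha$ obeys \eqref{gap}, with
$E_n=1+(n-1)^\alpha$. Let $v$ be real, continuous, periodic in $t$ with
zero time average, and bounded in $C^k(S^1)$ uniformly in $t$. Its
Fourier coefficients in $x$ are $O(\langle j\rangle^{-k})$, so $v$ is a
drive of class $(k,0)$. For $k>3$ and $\Psi\in\Dom H^{1/2}$ we obtain
\[
\langle H\rangle_\Psi(t)=O\big(t^{\alpha/(\alpha+k(1-\alpha))}\big)
\]
at any coupling. The exponent in \cite[Proposition~7]{DLS} is
$\alpha/((k-2)(1-\alpha)-\frac12)$, for small coupling and large enough
$k$. We do not assert that our exponent is attained by a potential.

\section{Derivation of the upper bound}

\subsection{A theorem on the monodromy operator}

After rescaling $t$, $H$ and $V$ we may assume from now on that
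$T=2\pi$. We abbreviate
\[
\kappa=2\gamma=1-\alpha,\qquad\nu=2\delta,\qquad\mu=\nu\wedge\kappa,
\qquad S(x)=\sum_{1\le j\le x}j^{1-p}.
\]
For $x\ge2$, the sum $S(x)$ is of order $1$, $\log x$ or $x^{2-p}$
according as $p>2$, $p=2$ or $1<p<2$. In all cases
$x^{2-p}\lesssim S(x)\le x$, and $S(x)/x$ is non-increasing up to a
constant factor. For $N\ge2$ put
\begin{equation}\label{rho}
\epsilon=N^{-\mu},\qquad\zeta=N^{-\nu-\kappa(p-1)},\qquad
\rho(N)=\epsilon\,\zeta\,N^{-\alpha}S(N^\alpha).
\end{equation}
Then $\rho(N)\asymp N^{-b}$ for $p\ne2$, and
$\rho(N)\asymp N^{-b}\log N$ for $p=2$. Consequently, for $t,N\ge2$,
\begin{equation}\label{invert}
t\,\rho(N)\lesssim1\quad\Longleftrightarrow\quad L(t)\lesssim N .
\end{equation}

Let $X=\sum_nnP_n$. Fix $s$ with $0<s<p+\nu-\frac12$, and define
\[
w=(X\vee N)^s,\qquad w_n=(n\vee N)^s .
\]
All implicit constants are independent of $N$.

\begin{theorem}\label{discrete}
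Let $p>1$ and $\delta>0$. Let $M$ be a unitary operator such that
$R:=M-e^{-2\pi\im H}\in\YY(p,\delta)$. Then $M$ preserves $\Dom X^s$,
and there are $C$ and $N_0$ such that
\[
\|wM^j\Psi\|\le C\,e^{Cj\rho(N)}\,\|w\Psi\|
\]
for all integers $N\ge N_0$, $j\ge0$ and all $\Psi\in\Dom X^s$.
\end{theorem}

\subsection{Weighted estimates}

Call a pair of indices $(m,n)$ \emph{low} if $m\vee n\le N$. A pair
which is not low is \emph{comparable} if $m\vee n\le2(m\wedge n)$, and
\emph{distant} otherwise. Put
\[
G_{mn}=(m\vee n)^{-p-\nu}\,w_{m\vee n}/w_{m\wedge n}
\]
for distant pairs, and $G_{mn}=0$ for all other pairs. We shall use the
Schur test: the norm of a non-negative matrix is at most the supremum of
its row and column sums.

\begin{lemma}\label{weights}
Let $p>1$, $\delta\ge0$ and $\|A\|_{p,\delta}\lesssim1$.
\begin{enumerate}
\item[(a)] If $\omega_n\ge0$ and $\sum_{n\le x}\omega_n\le\xi x$ for all
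$x\ge N$, then
\[
\Big(\sum_{m,n}G_{mn}^2\,\omega_m\omega_n\Big)^{1/2}
\lesssim\xi N^{1-p-\nu}.
\]
\item[(b)] $\|wAw^{-1}-A\|\lesssim N^{-1-\nu}S(N)\le N^{-\nu}$. The
scalar matrix $(w_m\|A_{mn}\|/w_n)$ is bounded on $\ell^2$, and $A$
maps $\Dom w$ into itself.
\item[(c)] $\|(X\wedge N)^\nu\,wAw^{-1}\|\lesssim1$.
\item[(d)] Fix $\eta>0$. If $A_{mn}=0$ whenever $|E_m-E_n|\le\eta$, then
$\|\one(X>N/2)\,wAw^{-1}\|\lesssim\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Dyadic summation gives $\sum_{m>y}\omega_mm^{-c}\lesssim\xi y^{1-c}$
for $y\ge N$ and $c>1$. By symmetry it suffices to sum over $m>n\vee N$.
Since $2p+2\nu-2s>1$ and $2p+2\nu-1>1$,
\[
\sum_n\frac{\omega_n}{w_n^2}\sum_{m>n\vee N}\omega_m\,m^{2s-2p-2\nu}
\lesssim\xi\sum_n\omega_n(n\vee N)^{1-2p-2\nu}
\lesssim\xi^2N^{2-2p-2\nu}.
\]

(b) We bound the scalar matrix $|w_m/w_n-1|\,\|A_{mn}\|$. It vanishes on
low pairs. On comparable pairs $|w_m/w_n-1|\lesssim|m-n|/n$, so the
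Schur test gives the bound
$\sup_{n>N/2}n^{-1-\nu}S(n)\lesssim N^{-1-\nu}S(N)$. On distant pairs
the entries are $\lesssim G_{mn}$. By (a) with $\omega_n=1$, this part
has Hilbert--Schmidt norm
$\lesssim N^{1-p-\nu}\lesssim N^{-1-\nu}S(N)$. Finally, the matrix
$(\|A_{mn}\|)$ is itself bounded because $p>1$.

(c) The blocks of $(X\wedge N)^\nu A$ are $O(\langle m-n\rangle^{-p})$,
and the operator $(X\wedge N)^\nu(wAw^{-1}-A)$ has norm $\lesssim1$
by (b).

(d) Distant pairs contribute $\lesssim N^{1-p-\nu}\le\zeta$, as in (b).
On the other pairs $w_m/w_n\le2^s$. If $m>N/2$ and $A_{mn}\ne0$, then
$|m-n|\gtrsim N^\kappa$ by \eqref{gap}. The Schur test therefore gives
$N^{-\nu}\sum_{j\gtrsim N^\kappa}j^{-p}\lesssim\zeta$.
\end{proof}

\subsection{Proofs of Theorem~\ref{upper} and
Proposition~\ref{commuting}}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{upper}]
Conjugation by $e^{\im tH}$ does not change $\|\cdot\|_{p,\delta}$. By
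\eqref{product} and the Dyson series,
$\|U(t',0)-e^{-\im t'H}\|_{p,\delta}\lesssim1$ for $0\le t'\le2\pi$.
Take $s=\alpha\beta/2$, so that $X^s\asymp H^{\beta/2}$.
Lemma~\ref{weights}(b) gives $\|wU(t',0)w^{-1}\|\lesssim1$, and
Theorem~\ref{discrete} applies to $M=U(2\pi,0)$.

Write $t=2\pi j+t'$ and choose $N=N_0\vee\lceil L(t)\rceil$. Then
$j\rho(N)\lesssim1$ by \eqref{invert}. Hence
\[
\|X^sU(t,0)\Psi\|\le\|wU(t',0)M^j\Psi\|\lesssim\|w\Psi\|
\le\|X^s\Psi\|+N^s\|\Psi\|,
\]
which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{commuting}]
For $0\le t\le2\pi$ let
\[
F(t)=\int_0^tV(t')\,\dd t',\qquad Z(t)=e^{\im tH}V(t)e^{-\im tH}-V(t).
\]
By \eqref{gap}, $\|Z\|_{k-1,\gamma}\le2\pi C_H\|V\|_{k,0}$. By
\eqref{product}, $e^{\im F(t)}$ and $\Omega(t)$ stay bounded in
$\YY(k,0)$. Commutativity gives
$\partial_t(e^{\im F}\Omega)=-\im e^{\im F}Z\Omega$. Since $F(2\pi)=0$,
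another use of \eqref{product} shows that
\[
\Omega(2\pi)-1=-\im\int_0^{2\pi}e^{\im F}Z\,\Omega\,\dd t
\in\YY(k-1,\gamma).
\]
Thus Theorem~\ref{discrete} applies to $U(2\pi,0)$ with $p=k-1$ and
$\delta=\gamma$. The bound $\|wU(t',0)w^{-1}\|\lesssim1$ follows from
Lemma~\ref{weights}(b) for the class $\YY(k,0)$, because
$s<k-1+\kappa-\frac12<k-\frac12$. We conclude as before.
\end{proof}

\subsection{The idea of the proof of Theorem~\ref{discrete}}

The following picture is not used in the proofs. Suppose that
$\delta=\gamma$ and $p>2$. Near level $N$, a state with quasi-energy
close to $\theta$ lives essentially on a bounded number of levels around
each of the energies $\theta+k$, $k\in\Z$. These groups are the rungs of
a ladder. Neighbouring rungs are about $N^\kappa$ levels apart, so their
coupling is at most of order $N^{-\kappa(p+1)}$. To double the energy
one has to climb about $N^\alpha$ rungs. This takes a time of order
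$N^{1+\kappa p}$.

To make this precise, we replace $w$ by a staircase whose steps lie
halfway between the rungs, where the state is very small. In
Section~\ref{sec:loc} we estimate the change of the corresponding norm
over one period. In Section~\ref{sec:avg} we average over $\theta$.

\section{Localization in quasi-energy}\label{sec:loc}

In this section and the next, $M$ is as in Theorem~\ref{discrete} and
$N$ is a large integer. Lemma~\ref{weights}(b), applied to $R$ and
$R^*$, shows that $M$ and $M^{-1}$ preserve $\Dom w$ and that
\begin{equation}\label{apriori}
\|wM^{\pm1}w^{-1}\|\le1+C\epsilon .
\end{equation}
Fix an integer $q\ge1$ with $q\mu\ge\nu+\kappa(p-1)$, so that
$\epsilon^q\le\zeta$. Put $\eta=1/(4q+4)$. For $\theta\in[0,1)$ and
$u\in\Dom w$ define
\begin{gather*}
z=e^{-2\pi\im\theta},\qquad\Delta=\epsilon^{-1}(M-z),\qquad
\|u\|_\theta=\sum_{i=0}^q\|w\Delta^iu\|,\\
r_n=\dist(E_n-\theta,\Z),\qquad d_n=1+(n\wedge N)^\mu\,r_n .
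\end{gather*}
All constants below are independent of $\theta$. We shall use the
relations
\begin{equation}\label{identity}
(e^{-2\pi\im H}-z)u=\epsilon\Delta u-Ru,\qquad
|e^{-2\pi\im E_n}-z|\ge4r_n .
\end{equation}

\subsection{Concentration near the rungs}

For $1\le j\le q+1$ let $\Pi_j$ be the sum of the $P_n$ with $n$ in
\[
B_j=\{n:\ r_n\ge\tfrac12-j\eta,\ \ E_n\ge E_N-j\eta\}.
\]

\begin{lemma}\label{concentration}
For $u\in\Dom w$ we have
\[
\Big(\sum_nd_n^2w_n^2\|u_n\|^2\Big)^{1/2}\lesssim\|u\|_\theta,
\qquad\|\Pi_1wu\|\lesssim\zeta\|u\|_\theta .
\]
\end{lemma}

\begin{proof}
Apply $(X\wedge N)^\mu w$ to the first relation in \eqref{identity}. We
have $\epsilon(X\wedge N)^\mu\le1$ and $\mu\le\nu$. So
Lemma~\ref{weights}(c) bounds the right-hand side by
$\|w\Delta u\|+C\|wu\|$. This proves the first estimate.

Write $R=R'+R''$, where $R'$ consists of the blocks with
$|E_m-E_n|\le\eta$. Then $\Pi_jR'=\Pi_jR'\Pi_{j+1}$ for $j\le q$. For
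$n\in B_j$ we have $r_n\ge1/4$ and, if $N$ is large, $n>N/2$. Parts (c)
and (d) of Lemma~\ref{weights} give
\[
\|\Pi_jwR'w^{-1}\|\lesssim N^{-\nu}\le\epsilon,\qquad
\|\Pi_jwR''w^{-1}\|\lesssim\zeta .
\]
Hence, by \eqref{identity}, every $f\in\Dom w$ satisfies
\[
\|\Pi_jwf\|\lesssim\epsilon\|\Pi_{j+1}w\Delta f\|
+\epsilon\|\Pi_{j+1}wf\|+\zeta\|wf\|.
\]
Put $Y_j=\sum_{i=0}^{j-1}\|\Pi_jw\Delta^iu\|$. Taking $f=\Delta^iu$ we
get $Y_j\lesssim\epsilon Y_{j+1}+\zeta\|u\|_\theta$ for $1\le j\le q$.
Also $Y_{q+1}\le\|u\|_\theta$. It follows that
$Y_1\lesssim(\epsilon^q+\zeta)\|u\|_\theta\lesssim\zeta\|u\|_\theta$.
\end{proof}

Divide the indices into the \emph{windows}
$W_k=\{n:-\frac12\le E_n-\theta-k<\frac12\}$, $k\in\Z$.

\begin{lemma}\label{counting}
If $n\in W_k$, then
$\sum_{l\in W_k}d_l^{-2}\lesssim n^\kappa(n\wedge N)^{-\mu}$. Moreover,
$\sum_{l\le x}d_l^{-2}\lesssim\epsilon x$ for all $x\ge N$.
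\end{lemma}

\begin{proof}
For $l\in W_k$ we have $l\asymp n$ by \eqref{close}, and
$r_l=|E_l-\theta-k|$. The eigenvalues belonging to this window are at
mutual distances $\gtrsim n^{-\kappa}$. Put
$\Lambda=n^\kappa(n\wedge N)^{-\mu}$. Then $\Lambda\ge1$ because
$\mu\le\kappa$, and the first sum is
$\lesssim\sum_{j\ge0}(1+j/\Lambda)^{-2}\lesssim\Lambda$.

The quantity $\Lambda$ is non-decreasing in $n$. So each of the
$O(x^\alpha)$ windows meeting $[1,x]$ contributes
$\lesssim\epsilon x^\kappa$ to the second sum.
\end{proof}

\subsection{The staircase weight}

Let $n^-$ be the smallest index in the window containing $n$. Define
\[
\tilde w_\theta=\sum_n\tilde w_nP_n,\qquad\tilde w_n=w_{n^-}.
\]
By \eqref{close}, $n^-\asymp n$ and $0\le n-n^-\lesssim n^\kappa$. In
particular $\tilde w_n\asymp w_n$.

\begin{proposition}\label{flux}
For $u\in\Dom w$ we have
\[
\big|\,\|\tilde w_\theta Mu\|^2-\|\tilde w_\theta u\|^2\,\big|
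\lesssim\rho(N)\,\|u\|_\theta^2 .
\]
\end{proposition}

\begin{proof}
Put $v=Mu$. Since $M$ commutes with $\Delta$, \eqref{apriori} gives
$\|v\|_\theta\lesssim\|u\|_\theta$. Using $v=Mu$ and $u=M^*v$ we find
\[
\|\tilde w_\theta v\|^2
=\sum_{m,n}\tilde w_m^2\langle v_m,M_{mn}u_n\rangle,\qquad
\|\tilde w_\theta u\|^2
=\sum_{m,n}\tilde w_n^2\langle v_m,M_{mn}u_n\rangle .
\]
Both series converge absolutely by Lemma~\ref{weights}(b). The diagonal
terms cancel in the difference, which is therefore at most
$\sum_{m,n}\KK_{mn}x_my_n$ in modulus. Here
\[
\KK_{mn}=\frac{|\tilde w_m^2-\tilde w_n^2|}{w_mw_n}\,\|R_{mn}\|,\qquad
x_m=w_m\|v_m\|,\qquad y_n=w_n\|u_n\|.
\]
By Lemma~\ref{concentration}, the sequences $(d_mx_m)$ and $(d_ny_n)$
have $\ell^2$ norms $\lesssim\|u\|_\theta$.

The kernel $\KK_{mn}$ vanishes if the pair is low, or if $m$ and $n$ lie
in the same window. On comparable pairs the mean value theorem gives
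\begin{equation}\label{kernel}
\KK_{mn}\lesssim\frac{|m^--n^-|}{n}\,\|R_{mn}\|
\lesssim\frac{|m-n|+n^\kappa}{n^{1+\nu}\langle m-n\rangle^p}\,.
\end{equation}
We split the pairs with $\KK_{mn}\ne0$ into three groups.

\emph{1. Comparable pairs with $|E_m-E_n|\le\eta$.} The two indices lie
in different windows, so $r_n\ge\frac12-\eta$. Also
$E_n\ge E_{m\vee n}-\eta\ge E_N-\eta$. Thus $n\in B_1$. By \eqref{close}
and \eqref{kernel},
$\KK_{mn}\lesssim\epsilon N^{-\alpha}\langle m-n\rangle^{-p}$. By the
Schur test and Lemma~\ref{concentration}, this group contributes
\[
\lesssim\epsilon N^{-\alpha}\|wv\|\,\|\Pi_1wu\|
\lesssim\epsilon\zeta N^{-\alpha}\|u\|_\theta^2
\le\rho(N)\|u\|_\theta^2 .
\]

\emph{2. Comparable pairs with $|E_m-E_n|>\eta$.} Let $m\in W_k$ and
$n\in W_l$. Then
\[
1\le|k-l|\le|E_m-E_n|+1\lesssim|E_m-E_n|\lesssim n^\alpha .
\]
By \eqref{gap}, $|m-n|\gtrsim n^\kappa|k-l|$. Hence \eqref{kernel} gives
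\[
\KK_{mn}\lesssim n^{-1-\nu}|m-n|^{1-p}
\lesssim n^{-1-\nu-\kappa(p-1)}|k-l|^{1-p}.
\]
Let $\sum'$ denote summation within this group. Fix $n>N/2$ and sum over
$m$ window by window. Lemma~\ref{counting} yields
\[
{\sum_m}'\,\KK_{mn}d_m^{-2}
\lesssim n^{-1-\nu-\kappa(p-1)}\,\epsilon n^\kappa\,S(n^\alpha)
\lesssim\rho(N).
\]
The same holds with the roles of $m$ and $n$ exchanged. By the
Cauchy--Schwarz inequality,
\[
{\sum}'\KK_{mn}x_my_n\le
\Big({\sum}'\KK_{mn}\frac{d_m^2x_m^2}{d_n^2}\Big)^{1/2}
\Big({\sum}'\KK_{mn}\frac{d_n^2y_n^2}{d_m^2}\Big)^{1/2}
\lesssim\rho(N)\|u\|_\theta^2 .
\]

\emph{3. Distant pairs.} Here $\KK_{mn}\lesssim G_{mn}$. By
Lemma~\ref{counting} we may apply Lemma~\ref{weights}(a) with
$\omega_n=d_n^{-2}$ and $\xi\asymp\epsilon$. Therefore
\[
\sum_{m,n}G_{mn}x_my_n
\lesssim\Big(\sum_{m,n}G_{mn}^2d_m^{-2}d_n^{-2}\Big)^{1/2}
\|u\|_\theta^2\lesssim\epsilon N^{1-p-\nu}\|u\|_\theta^2 .
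\]
Finally, $\epsilon N^{1-p-\nu}\lesssim\rho(N)$, because
$S(N^\alpha)\gtrsim N^{\alpha(2-p)}$ and $\alpha+\kappa=1$.
\end{proof}

\section{Proof of Theorem~\ref{discrete}}\label{sec:avg}

Fix a real function $g\in C_c^\infty(-2,2)$ with $g=1$ on $[-1,1]$. For
$\Psi\in\Dom w$ define
\[
\Gamma_\theta=\epsilon^{1/2}\sum_{j\in\Z}g(\epsilon j)\,z^{-j}M^j,
\qquad
\EE(\Psi)=\int_0^1\|\tilde w_\theta\Gamma_\theta\Psi\|^2\,\dd\theta .
\]
For a finitely supported sequence $(c_j)$ we have
\[
(M-z)\sum_jc_jz^{-j}M^j=z\sum_j(c_{j-1}-c_j)z^{-j}M^j .
\]
Hence, for $0\le i\le q$,
\[
\Delta^i\Gamma_\theta=z^i\epsilon^{1/2}\sum_jc_j^{(i)}z^{-j}M^j .
\]
The coefficients $c_j^{(i)}$ are difference quotients of $g$ of order
$i$ and step $\epsilon$. They do not depend on $\theta$, they are
bounded by $\sup|g^{(i)}|$, and they vanish for $|j|>2/\epsilon+q$.

For $|j|\le2/\epsilon+q$, estimate \eqref{apriori} gives
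$\|wM^j\Psi\|\asymp\|w\Psi\|$. By Parseval's identity in $\theta$,
\[
\int_0^1\|w\Delta^i\Gamma_\theta\Psi\|^2\,\dd\theta
=\epsilon\sum_j|c_j^{(i)}|^2\,\|wM^j\Psi\|^2\lesssim\|w\Psi\|^2 .
\]
For $i=0$ the reverse inequality holds too, since $g=1$ on $[-1,1]$. As
$\tilde w_n\asymp w_n$ uniformly in $\theta$, we obtain
\begin{equation}\label{equiv}
\EE(\Psi)\asymp\|w\Psi\|^2,\qquad
\int_0^1\|\Gamma_\theta\Psi\|_\theta^2\,\dd\theta\lesssim\EE(\Psi).
\end{equation}

The operator $\Gamma_\theta$ commutes with $M$. Apply
Proposition~\ref{flux} to $u=\Gamma_\theta\Psi$ and integrate over
$\theta$. By \eqref{equiv},
\[
\EE(M\Psi)\le\big(1+C\rho(N)\big)\,\EE(\Psi).
\]
Iterating this inequality, and using \eqref{equiv} once at each end,
proves the theorem. \qed

\section{Resonant ladders}

\subsection{Transport along one ladder}

Consider a ladder with rungs $K_0,\dots,K-1$, together with one extra
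site $*$ which is coupled to it very weakly. We show that a state
starting at $*$ can be sent to the upper half of the ladder within the
time predicted by the upper bound.

\begin{lemma}\label{ladder}
Let $p>1$ and $a>0$. For any two powers of two $1\le K_0<K$ there is a
Hermitian matrix $J$ with zero diagonal, indexed by
$\{*,K_0,\dots,K-1\}$, with the following properties. The implicit
constants depend only on $p$ and $a$.
\begin{enumerate}
\item[(a)] For $K_0\le k<l$ we have $|J_{kl}|\lesssim k^{-a}(l-k)^{-p}$,
and $J_{kl}=0$ if $l\ge4k$. If $p>2$, then $J_{kl}=0$ for $l>k+1$.
\item[(b)] $J_{*k}=0$ for $k\ge2K_0$, and $\max_k|J_{*k}|\to0$ as
$K\to\infty$ with $K_0$ fixed.
\item[(c)] Let $\psi(t)=e^{-\im tJ}\psi(0)$, where $\psi(0)$ is the
basis vector at $*$, and let
$Q(t)=(\sum_{k\ge K/2}|\psi_k(t)|^2)^{1/2}$. Then $Q(\tau)\ge1/8$ for
some $\tau$ with $0<\tau\lesssim K^{1+a}/S(K)$.
\end{enumerate}
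\end{lemma}

\begin{proof}
\emph{A flow from $*$ to the upper half.} Let $K=2^r$. Let $j$ range
over $\{0,\dots,r-1\}$ if $p\le2$, and let $j=0$ if $p>2$. Put
$\Sigma=\sum_j2^{j(2-p)}$. Then $\Sigma\asymp S(K)$ and $\Sigma\le K$.

For a given $j$, cut each interval $[2^i,2^{i+1})\subset[K_0,K)$ into
pieces of $2^{i\wedge j}$ consecutive integers. List all the pieces in
increasing order as $I_1,I_2,\dots$, and put $I_0=\{*\}$. Define
\[
F^j_{kl}=-F^j_{lk}=\frac1{|I_m|\,|I_{m+1}|}\qquad
(k\in I_m,\ l\in I_{m+1}),
\]
and let all other entries be zero. The row sums of $F^j$ vanish except
at $*$ and on the last piece, which lies in $[K/2,K)$. Thus the
antisymmetric matrix $F=\Sigma^{-1}\sum_j2^{j(2-p)}F^j$ satisfies
\begin{equation}\label{div}
\sum_lF_{*l}=1,\qquad\sum_lF_{kl}=-D_k\quad(k\ne*),
\end{equation}
where $(D_k)$ is a probability vector supported in $[K/2,K)$.

Let $2^i\le k<2^{i+1}$ and $l>k$. If $F^j_{kl}\ne0$, then
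$l-k<3\cdot2^{i\wedge j}$, hence $l<4k$, and
$F^j_{kl}\le4^{-(i\wedge j)}$. The terms with $j\le i$ contribute to
$\Sigma F_{kl}$ at most
\[
\sum_{2^j>(l-k)/3}2^{-jp}\lesssim(l-k)^{-p}.
\]
Since $p>1$, the terms with $j>i$ contribute at most
\[
4^{-i}\,2^{i(1-p)}\sum_{j<r}2^j\le2^{-ip}\,\frac K{2^i}
\lesssim\frac Kk\,(l-k)^{-p}.
\]
Therefore
\begin{equation}\label{flow}
|F_{kl}|\lesssim\Sigma^{-1}\,\frac Kk\,(l-k)^{-p}.
\end{equation}

\emph{The matrix $J$.} Choose $c_0=c_0(a)>0$ so that
$c_0K^{-a}\sum_{k<K}k^{a-1}\le1/16$ for all $K$. Put
\[
h_*=1,\qquad h_k=\big(c_0K^{-a}k^{a-1}+D_k\big)^{1/2},\qquad
\lambda=\Sigma K^{-1-a},\qquad J_{kl}=-\frac{\im\lambda F_{kl}}{h_kh_l}.
\]
This matrix is Hermitian. For $k<l<4k$ we have
$h_kh_l\gtrsim K^{-a}k^{a-1}$, so \eqref{flow} gives (a). The entries
$J_{*k}$ vanish for $k\ge2K_0$, and otherwise
$|J_{*k}|\le\lambda/h_k\le C(K_0)K^{-a/2}$. This gives (b).

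\emph{Escape.} Let $y(t)=\psi_*(t)+\sum_{k\ne*}h_k\psi_k(t)$, so that
$y(0)=1$. By \eqref{div} and the antisymmetry of $F$,
\[
\dot y=\lambda\Big(\psi_*-\sum_{k\ne*}\frac{D_k}{h_k}\,\psi_k\Big).
\]
We have
$\sqrt{D_k}\le h_k\le(c_0K^{-a}k^{a-1})^{1/2}+\sqrt{D_k}$. The
Cauchy--Schwarz inequality then gives
\[
|y-\psi_*|\le\tfrac14+Q,\qquad
|\dot y-\lambda y|\le\lambda\big(\tfrac14+2Q\big).
\]
Suppose that $Q\le1/8$ on $[0,2/\lambda]$. On this interval
$|\dot y-\lambda y|\le\lambda/2$, and so $|e^{-\lambda t}y(t)-1|\le1/2$.
Thus $|y(2/\lambda)|\ge e^2/2$. This contradicts
$|y|\le1+\frac14+\frac18$. Hence (c) holds with $\tau\le2/\lambda$.
\end{proof}

\subsection{Attaching ladders to a finite system}

Assume the hypotheses of Theorem~\ref{lower}. Fix an orthonormal
eigenbasis of $H$, and in it one vector $e_n\in\Ran P_n$ for each $n$. A
\emph{coordinate subspace} is the span of finitely many basis vectors. A
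drive is \emph{finite} if it is smooth in $t$ and is supported in a
coordinate subspace $\Fs$, that is, it maps $\Fs$ into itself and
vanishes on $\Fs^\perp$.

For $A>0$ put
\[
\Lambda(\theta,k)=\{n:\ |E_n-\theta-k|\le Ak^{-\nu/\alpha}\}.
\]
We fix $A$ for which there is $c_A>0$ such that, for every dyadic
rational $\theta\in[0,1)$,
\begin{equation}\label{size}
|\Lambda(\theta,k)|\ge c_A\,k^{(\kappa-\mu)/\alpha}\qquad
\text{for all large }k .
\end{equation}
The gaps of $H$ near energy $k$ are $\lesssim k^{-\kappa/\alpha}$. So
any $A>0$ will do if $\nu<\kappa$, and a sufficiently large $A$ will do
if $\nu=\kappa$. If $\nu\ge\kappa$ and $H$ is resonant, then again any
$A>0$ will do, with $c_A=1$.

\begin{proposition}\label{step}
There are $C_1$, depending only on $H,p,\delta$, and $c_1>0$, depending
also on $A$, with the following property. Let $V$ be a finite drive
supported in a coordinate subspace $\Fs\subset\Ran\one(X\le n_0)$, and
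let $0<\xi\le1/2$. Then there are finite drives $W'$, $W''$ and a time
$t_*\ge1/\xi$ such that:
\begin{enumerate}
\item[(a)] $\|W'\|_{p,\delta}\le\xi$ and $\|W''\|_{p,\delta}\le C_1A$,
and $W''_{mn}=0$ for $m\vee n\le n_0$;
\item[(b)] $\sup_t\|W'(t)+W''(t)\|\le\xi$, and if $p>2$ the same bound
holds for all time derivatives of order at most $1/\xi$;
\item[(c)] the propagator $\tilde U$ of $H+V+W'+W''$ satisfies
\[
\big\|\one\big(H\ge c_1L(t_*)^\alpha\big)\,\tilde U(t_*,0)\Psi\big\|
\ge\tfrac18\|\Psi\|\qquad(\Psi\in\Fs).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} By Floquet's theorem in the finite-dimensional
space $\Fs$, there is a smooth $2\pi$-periodic orthonormal basis
$\phi_{i*}(t)$ of $\Fs$, $1\le i\le\dim\Fs$, with
\[
(-\im\partial_t+H+V)\phi_{i*}=\theta_i^0\phi_{i*},\qquad
\theta_i^0\in[0,1).
\]
Choose distinct dyadic rationals $\theta_i\in[0,1)$ and put
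\[
W'(t)=\sum_i(\theta_i-\theta_i^0)\,
|\phi_{i*}(t)\rangle\langle\phi_{i*}(t)| .
\]
If each $\theta_i$ is close enough to $\theta_i^0$, then
$\|W'\|_{p,\delta}\le\xi$, and $W'$ obeys the bounds in (b) with $\xi/2$
in place of $\xi$.

Take a power of two $K_0$ so large that $AK_0^{-\nu/\alpha}\le1/4$, and
that the sets $\Lambda_{ik}=\Lambda(\theta_i,k)$, $k\ge K_0$, are
pairwise disjoint, lie above $n_0$ and satisfy \eqref{size}. This is
possible because the $\theta_i$ are distinct and $\nu>0$. Define
\[
\phi_{ik}(t)=e^{-\im kt}\,|\Lambda_{ik}|^{-1/2}
\sum_{n\in\Lambda_{ik}}e_n .
\]
Let $J$ be the matrix of Lemma~\ref{ladder}, with
\[
a=\big(\mu+\nu+\kappa(p-1)\big)/\alpha .
\]
Put $\chi=Ac_A$ and
\[
W''(t)=\sum_i\sum_{k=K_0}^{K-1}\sum_{n\in\Lambda_{ik}}
(\theta_i+k-E_n)\,|e_n\rangle\langle e_n|
+\chi\sum_i\sum_{k,l}J_{kl}\,|\phi_{ik}(t)\rangle\langle\phi_{il}(t)| .
\]
In the last sum $k$ and $l$ run over $\{*,K_0,\dots,K-1\}$. We shall
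first choose $K_0$ large, and then $K$.

\emph{Proof of (a) and (b).} Clearly $W''_{mn}=0$ for $m\vee n\le n_0$.
For $n\in\Lambda_{ik}$ we have $n\asymp k^{1/\alpha}$. Hence the
diagonal part of $W''$ has entries $\lesssim An^{-\nu}$.

Let $m\in\Lambda_{ik}$ and $n\in\Lambda_{il}$, with $K_0\le k<l<4k$.
Then $m\asymp n\asymp k^{1/\alpha}$, and
$|m-n|\lesssim(l-k)k^{\kappa/\alpha}$ by \eqref{gap}. By \eqref{size},
Lemma~\ref{ladder}(a) and the choice of $a$,
\[
\|W''_{mn}\|\lesssim A\,k^{-a-(\kappa-\mu)/\alpha}(l-k)^{-p}
=A\,k^{-(\nu+\kappa p)/\alpha}(l-k)^{-p}
\lesssim A\,n^{-\nu}|m-n|^{-p}.
\]
So the terms of $W''$ not involving $*$ form a drive with
$\|\cdot\|_{p,\delta}\lesssim A$. This drive is an orthogonal sum over
$i$. By the Schur test its operator norm is
$\lesssim AK_0^{-\nu/\alpha}+\chi K_0^{-a}$, uniformly in $K$. If $p>2$,
it contains only the time frequencies $0$ and $\pm1$, so all its
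derivatives obey the same bound. We fix $K_0$ so that this bound is at
most $\xi/4$.

By Lemma~\ref{ladder}(b), the terms involving $*$ form a linear
combination of finitely many fixed smooth functions of $t$ with finite
matrices. The coefficients tend to zero as $K\to\infty$. Hence (a) and
(b) hold for all large $K$.

\emph{Proof of (c).} By construction, for all $i$ and all
$l\in\{*,K_0,\dots,K-1\}$,
\[
(-\im\partial_t+H+V+W'+W'')\phi_{il}
=\theta_i\phi_{il}+\chi\sum_kJ_{kl}\phi_{ik}.
\]
With $\psi$ as in Lemma~\ref{ladder}(c), it follows that
\[
\tilde U(t,0)\phi_{i*}(0)
=e^{-\im\theta_it}\sum_k\psi_k(\chi t)\,\phi_{ik}(t).
\]
Put $t_*=\tau/\chi$. The vectors $\phi_{ik}(t_*)$ with $k\ge K/2$ are
orthonormal and lie in $\Ran\one(H\ge K/4)$. The function $\psi$ is the
same for all $i$. Therefore
\[
\|\one(H\ge K/4)\,\tilde U(t_*,0)\Psi\|\ge Q(\tau)\|\Psi\|
\ge\tfrac18\|\Psi\|\qquad(\Psi\in\Fs).
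\]
We have $1/8\le\|\psi(\tau)-\psi(0)\|\le\tau\|J\psi(0)\|$, and
$\|J\psi(0)\|\to0$ as $K\to\infty$. So $t_*\ge1/\xi$ for large $K$.
Finally, \eqref{rho} gives $K^{1+a}/S(K)=1/\rho(K^{1/\alpha})$. Hence
$t_*\rho(K^{1/\alpha})\lesssim1/\chi$. By \eqref{invert},
$c_1L(t_*)^\alpha\le K/4$, with $c_1>0$ depending only on $H$, $p$,
$\delta$ and $A$.
\end{proof}

\section{Proofs of Theorem~\ref{lower} and
Corollary~\ref{exponent}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{lower}]
Enumerate the eigenbasis, and start with $V_0=0$ and $t_0=1$. At step
$j\ge1$ choose a coordinate subspace $\Fs_j$ which contains the first
$j$ basis vectors and supports all the drives constructed so far. Choose
$n_j$, increasing with $j$, so that $\Fs_j\subset\Ran\one(X\le n_j)$.
Apply Proposition~\ref{step} to $V_{j-1}$, $\Fs_j$ and $n_j$, with
\[
\xi_j=2^{-j}\,(A\wedge1)/t_{j-1}.
\]
This gives drives $W_j'$, $W_j''$ and a time
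$t_j\ge1/\xi_j\ge2^jt_{j-1}$. Put $V_j=V_{j-1}+W_j'+W_j''$.

By part (b) of the proposition, $V_j$ converges in the operator norm,
uniformly in $t$, to a norm-continuous family $V$. If $p>2$, all
derivatives converge as well. The nonzero blocks of $W_j''$ satisfy
$n_j<m\vee n\le n_{j+1}$, so different $j$ involve different blocks.
Hence part (a) gives $\|V\|_{p,\delta}\le(1+C_1)A$. This is as small as
we wish whenever $A>0$ may be chosen freely.

Let $U_j$ be the propagator of $H+V_j$. By Duhamel's formula,
\[
\|U(t_j,0)-U_j(t_j,0)\|\le t_j\sum_{i>j}\xi_i\le2^{-j}.
\]
Let $\Psi\in\Hs$, and let $\Psi_j$ be its orthogonal projection onto
$\Fs_j$. Then $\Psi_j\to\Psi$, and part (c) gives
\[
\big\|\one\big(H\ge c_1L(t_j)^\alpha\big)U(t_j,0)\Psi\big\|
\ge\tfrac18\|\Psi_j\|-\|\Psi-\Psi_j\|-2^{-j}\|\Psi\|.
\]
Letting $j\to\infty$ proves \eqref{escape}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exponent}]
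For $p>1$ and $\delta>0$ use Theorems~\ref{upper} and~\ref{lower}. For
$p=1$ and $0<\varepsilon<\delta$ we have
\[
\|V\|_{1+2\varepsilon,\delta-\varepsilon}\le\|V\|_{1,\delta}
\le\|V\|_{1+\varepsilon,\delta},
\]
and the claim follows from the continuity of $b$.

Now let $\delta=0$ and $s=\alpha/2$. Lemma~\ref{weights}(b) gives
$\|wM^jw^{-1}\|\le\exp(CjS(N)/N)$ for $M=U(2\pi,0)$. We argue as in
Subsection~\ref{sec:reduction}, with $N\asymp t$ for $p>2$,
$N\asymp t\log t$ for $p=2$, and $N\asymp t^{1/(p-1)}$ for $p<2$. This
proves the upper bound on $\sigma_*(p,0)$. For $p\le2$ the lower bound
follows from $\sigma_*(p,0)\ge\sigma_*(p,\delta)$, since
$b(p,\delta)\to p-1$ as $\delta\downarrow0$.

For $p>2$ we use a pump of Thouless type \cite{T}. Let $A_1$ and $A_2$
be the sums of $|e_n\rangle\langle e_{n+1}|+|e_{n+1}\rangle\langle e_n|$
over odd and even $n$, respectively. Take real functions
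$\varphi_1\in C_c^\infty(0,\pi)$ and $\varphi_2\in C_c^\infty(\pi,2\pi)$,
each with integral $\pi/2$. On $[0,2\pi]$ put
\[
V(t)=e^{-\im tH}\big(\varphi_1(t)A_1+\varphi_2(t)A_2\big)e^{\im tH}.
\]
This drive is tridiagonal, hence of class $(p,0)$ for every $p>1$. Its
monodromy operator
$e^{-2\pi\im H}e^{-\im\pi A_2/2}e^{-\im\pi A_1/2}$ maps $e_n$ to
$e_{n+2}$, up to a phase, for every odd $n$. Thus
$\langle H\rangle_{e_1}(2\pi j)=E_{2j+1}\asymp j^\alpha$.
\end{proof}

\end{document}
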